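\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\out}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\gr}[2]{\lceil #1\rceil^{#2}}
\newcommand{\unf}[1]{\lceil #1\rceil^{\infty}}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\names}{\mathrm{names}}
\newcommand{\post}{\mathrm{post}^s}
\newcommand{\posthat}{\widehat{\mathrm{post}}{}^s}
\newcommand{\reach}{\mathrm{reach}^s}
\newcommand{\dw}{{\downarrow}}

\title{Limit Inclusion for Cryptographic Protocols:\\ A Short Proof by Infinite Unfolding}
\author{Claude}
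\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Osualdo and Stutz verify cryptographic protocols with unboundedly many sessions by means of \emph{limits}, finite expressions that denote infinite sets of configurations. Their main theorem characterises inclusion between limits, and thereby decides it, for every effective absorbing intruder. We give a short proof of this theorem under the same axioms. We view a limit as one infinite process, in which copies can be renumbered freely and a cheapest derivation uses only the first few copies. These two facts replace the folding construction of the original proof. They also give the correctness of the successor computation in one paragraph.
\end{abstract}

\section{Introduction}

A protocol that runs unboundedly many sessions, each with fresh nonces, has infinitely many configurations. One way to prove it secure is to exhibit an inductive invariant: a set of configurations that contains the initial one, is closed under transitions, and contains no attack. D'Osualdo and Stutz~\cite{DS20} made this method effective for depth-bounded protocols. They describe invariants by \emph{limits}, process terms in which $B^\omega$ stands for any number of copies of $B$, and they treat the intruder as a black box subject to a few axioms. Checking an invariant then comes down to computing the successors of a limit and deciding whether one limit is included in another.

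Their main theorem, the Characterisation of Limits Inclusion, solves the second problem. To test whether $L_1$ is included in $L_2$, it is enough to unfold each $\omega$ of $L_2$ a bounded number of times, match the non-iterated part of $L_1$ there, and recurse on one copy of the iterated part. The difficulty is to show that the bound loses nothing. The published proof embeds into a large finite instance of $L_2$ and shrinks that instance level by level. To describe partly shrunk instances it introduces a three-index grounding, an $\omega$-height, a folding function and multi-hole contexts. At each deletion it checks that the required names, process calls and knowledge all survive. The correctness proof for successors goes through this construction a second time.

In the proof given here, no instance is ever shrunk. We unfold every $\omega$ infinitely often and make two independent observations about the resulting process.
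\begin{itemize}
\item Copies are interchangeable. So any $n$ names and calls may be assumed to lie in the first $n$ copies at each level (Lemma~\ref{lem:renumber}).
\item A derivation uses finitely many messages, and those taken from a late copy can be traded for their twins in the first copy. So a cheapest derivation of a message about the first $n$ copies uses no other copy (Lemma~\ref{lem:core}).
\end{itemize}
The theorem then follows by the pigeonhole principle, with no induction on the nesting of $\omega$.

\subparagraph{Related work}
The model, the absorption axiom and the main results below are due to D'Osualdo and Stutz~\cite{DS20}; see also~\cite{Stutz19}. We know of no proof of the characterisation other than theirs. We keep its easy direction and its two counting ideas: few names and calls meet few copies, and many copies outnumber a fixed part. Our contribution is the argument that replaces folding. We use no lemma of~\cite{DS20}.

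Depth-boundedness was introduced by Meyer~\cite{Meyer08} and carried over to protocols by D'Osualdo, Ong and Tiu~\cite{DOT17}. In the absence of an intruder, Wies, Zufferey and Henzinger~\cite{WZH10} represent ideals by terms with replication, and Esmaeilsabzali et al.~\cite{EMWZ13} test inclusion of ideals by mappings between nested graphs.

Reading replication as countably many copies is the idea of Engelfriet's multiset semantics~\cite{Eng96}, within which Engelfriet and Gelsema~\cite{EG01} study decidable notions of structural inclusion for the $\pi$-calculus. We borrow this viewpoint. Lemma~\ref{lem:core} is similar in spirit to Comon-Lundh and Cortier's projection of an attack onto few agents~\cite{CC04}. Closure of derivability under identification of names is not among the present axioms, so we move one copy at a time.

\subparagraph{Outline}
Section~\ref{sec:model} recalls the model. Sections~\ref{sec:unfold} and~\ref{sec:incl} prove the main theorem. Sections~\ref{sec:post} and~\ref{sec:inv} treat successors and invariants. The Appendix is needed only for Section~\ref{sec:inv}.

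\section{Formal Model}\label{sec:model}

\emph{Messages} are terms built from a countably infinite set of names with a finite signature of constructors. We write $\names(\cdot)$ for the names occurring in a message or a set of messages. A comma denotes union, and $\vec x,\vec y$ are lists of distinct names.

\begin{definition}[Intruder model]
An \emph{intruder model} is a relation $\Gamma\vdash M$ between finite sets of messages and messages such that:
\begin{center}
\begin{tabular}{ll}
(Id) & $M\vdash M$;\\
(Mon) & if $\Gamma\vdash M$ and $\Gamma\subseteq\Gamma'$, then $\Gamma'\vdash M$;\\
(Cut) & if $\Gamma\vdash M$ and $\Gamma,M\vdash N$, then $\Gamma\vdash N$;\\
(Constr) & $M_1,\dots,M_r\vdash f(M_1,\dots,M_r)$ for each constructor $f$ of arity $r$;\\
(Alpha) & if $\Gamma\vdash M$, then $\Gamma\rho\vdash M\rho$ for each permutation $\rho$ of the names;\\
(Relevancy) & if $\Gamma,a\vdash M$ for a name $a\notin\names(\Gamma,M)$, then $\Gamma\vdash M$.
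\end{tabular}
\end{center}
It is \emph{effective} if $\vdash$ is decidable. It is \emph{absorbing} if $\Gamma,\Gamma[\vec y/\vec x]\vdash M$ implies $\Gamma\vdash M$ whenever no name of $\vec y$ occurs in $\Gamma$ and $\names(M)\subseteq\names(\Gamma)$.
\end{definition}

Throughout, the intruder is effective and absorbing. We let an infinite set derive whatever one of its finite subsets derives. We write $\Gamma_1\le\Gamma_2$ if $\Gamma_2$ derives every message that $\Gamma_1$ derives. By (Id), (Mon) and (Cut), this holds exactly when $\Gamma_2$ derives every member of $\Gamma_1$.

For encryption, a derivable message contains only names of the hypotheses. For XOR this fails, since $a\oplus a$ is derivable for every $a$. To cover both cases we first relax the condition on $M$ in the absorption axiom.

\begin{lemma}\label{lem:abs}
If $\Gamma,\Gamma[\vec y/\vec x]\vdash M$ and no name of $\vec y$ occurs in $\Gamma$ or $M$, then $\Gamma\vdash M$.
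\end{lemma}
\begin{proof}
We may assume that all of $\vec x$ occurs in $\Gamma$. Put $\Delta=\Gamma\cup\Gamma[\vec y/\vec x]$, let $\rho$ swap the names of $\Delta$ with fresh names $\vec c$, and put $N=M\rho$. By (Constr) and (Cut), $\vec c$ derives every member of $\Delta\rho$. By (Alpha), $\Delta\rho\vdash N$. Hence $\vec c\vdash N$. The message $N$ avoids $\vec x$ and $\vec y$ and contains every name of $M$ that is missing from $\Gamma$. So the absorption axiom applies to $\Gamma\cup\{N\}$ and gives $\Gamma,N\vdash M$. Therefore $\Gamma,\vec c\vdash M$, and (Relevancy) removes $\vec c$.
\end{proof}

\subsection{Processes and Limits}

\emph{Limits} are given by the grammar
\[
L::=\mathbf 0\ \mid\ \out M\ \mid\ \mathsf A[\vec M]\ \mid\ \nu x.L\ \mid\ L\parallel L\ \mid\ L^\omega .
\]
Here $\out M$ is a message known to the intruder, $\mathsf A[\vec M]$ is a \emph{call} to one of finitely many process identifiers of fixed arity, and the restriction $\nu x$ binds $x$. A \emph{process} is a limit without $\omega$. We write $\out\Gamma$ for the parallel composition of the messages in $\Gamma$, and $L^m$ for $m$ parallel copies of $L$. Bound names are always chosen distinct from the free names under consideration.

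\subparagraph{Standard forms}
We write $\equiv$ for equality up to $\alpha$-conversion, the commutative monoid laws for $(\parallel,\mathbf 0)$, reordering and extrusion of restrictions, addition and removal of unused restrictions, and merging of repeated messages. Applying these laws outside the $\omega$'s brings a limit into a \emph{standard form}
\[
\nu\vec x.(\out\Gamma\parallel Q\parallel R),
\]
where $Q$ is a parallel composition of $|Q|$ calls and $R$ is a parallel composition of terms $B^\omega$. We call $\vec x,\Gamma,Q$ the \emph{fixed part}.

\begin{definition}[Knowledge embedding]
For processes, $P_1\emb P_2$ holds if they have standard forms $\nu\vec x.(\out{\Gamma_1}\parallel Q)$ and $\nu\vec x,\vec y.(\out{\Gamma_2}\parallel Q\parallel Q')$ with $\Gamma_1\le\Gamma_2$.
\end{definition}

The relation $\emb$ is a quasi-order, by (Alpha) and (Cut). It is preserved by restriction and, by (Mon), by parallel composition. We write $\dw Y$ for the set of processes that embed in some member of~$Y$.

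\begin{definition}[Grounding, extension, denotation]
The \emph{grounding} $\gr Lm$ and the \emph{extension} $L\otimes n$ leave $\mathbf 0$, messages and calls unchanged, commute with $\parallel$ and $\nu$, and satisfy
\[
\gr{B^\omega}m=(\gr Bm)^m,\qquad B^\omega\otimes n=(B\otimes n)^n\parallel B^\omega .
\]
The groundings of $L$ form an increasing chain. The \emph{denotation} of $L$ is $\sem L=\dw\{\gr Lm\mid m\ge1\}$.
\end{definition}

In~\cite{DS20} each $\omega$ may produce its own number of copies. Taking the largest of these numbers shows that the denotation is the same.

\section{Ideal Completions by Infinite Unfolding}

\subsection{The Infinite Process of a Limit}\label{sec:unfold}

Define $\unf L$ like a grounding, but replace each $B^\omega$ by infinitely many copies of $\unf B$, numbered $1,2,3,\dots$. Rename bound names so that no two restrictions bind the same name, keeping infinitely many names in reserve.

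We call each of these copies a \emph{block}. Blocks that replace the same occurrence of $B^\omega$, within the same enclosing blocks, are \emph{siblings}. A name bound inside a block occurs only in that block. Siblings are disjoint and differ only in the names bound inside them, so everything in a block has a \emph{twin} in each sibling. The \emph{items} of a finite or infinite process are its bound names and its occurrences of calls.

Moving all restrictions to the front gives $\unf L$ a countable standard form, to which the definition of $\emb$ applies unchanged. An embedding of a finite process uses finitely many items and messages, and these lie in some grounding. Thus
\begin{equation}\label{eq:age}
P\in\sem L\iff P\emb\unf L .
\end{equation}

Fix $n\ge1$. A block is \emph{surplus} if its number exceeds $n$. The \emph{core} is the finite part of $\unf L$ that lies in no surplus block. The extension $L\otimes n$ writes out copies $1,\dots,n$ and leaves $B^\omega$ to produce the others. So if $L\otimes n$ has standard form $\nu\vec x.(\out\Gamma\parallel Q\parallel R)$, then
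\begin{equation}\label{eq:core}
\unf L\equiv\nu\vec x.(\out\Gamma\parallel Q\parallel\unf R),
\quad\text{and the core is the fixed part }\vec x,\Gamma,Q .
\end{equation}

\begin{lemma}[Renumbering]\label{lem:renumber}
Any set of at most $n$ items of $\unf L$ can be brought into the core by renumbering siblings.
\end{lemma}
\begin{proof}
In each family of siblings, at most $n$ blocks contain a chosen item. Give these blocks the lowest numbers. Since siblings are $\alpha$-equivalent, the result is again $\unf L$.
\end{proof}

\begin{lemma}[Knowledge of the core]\label{lem:core}
Suppose that no name of $M$ is bound inside a surplus block. If the messages of $\unf L$ derive $M$, then so do the messages of the core.
\end{lemma}
\begin{proof}
Let the \emph{cost} of an occurrence of a message be the number of surplus blocks containing it. Choose a finite set $\Theta$ of occurrences that derives $M$ and has least total cost. Suppose that $\Theta$ meets a surplus block $D$, and let $C$ be the sibling of $D$ numbered $1$. Form $\Theta'$ from $\Theta$ by replacing each occurrence in $D$ by its twin in $C$. This lowers the total cost.

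Let $\vec x$ list the names of $\Theta'$ that are bound inside $C$, and let $\vec y$ list their twins in $D$. As sets of messages,
\[
\Theta\subseteq\Theta'\cup\Theta'[\vec y/\vec x],
\]
and no name of $\vec y$ occurs in $\Theta'$ or $M$. By (Mon) and Lemma~\ref{lem:abs}, $\Theta'\vdash M$. This contradicts the choice of $\Theta$. So $\Theta$ lies in the core.
\end{proof}

\subsection{Decidability of Inclusion}\label{sec:incl}

An example shows why the characterisation has two conditions.

\begin{example}
In $K=\nu k.(\nu x.\mathsf E[k,x])^\omega$ many sessions share one key, whereas in $L=(\nu k.\nu x.\mathsf E[k,x])^\omega$ each session has its own. The fixed part of $K$ is the name $k$, which can be matched in $L\otimes1$. But no iterated component of $L\otimes1$ can then supply further calls $\mathsf E[k,x]$, and indeed $\sem K\not\subseteq\sem L$. In $K^\omega\otimes1$, by contrast, the matched key comes with a component $(\nu x.\mathsf E[k,x])^\omega$ that supplies them all.
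\end{example}

The following is the main theorem of~\cite{DS20}, where it is stated for $n=|\vec x_1|+|Q_1|+1$.

\begin{theorem}[Characterisation of inclusion]\label{thm:main}
Let $L_1$ and $L_2$ be limits, let $L_1$ have standard form
$\nu\vec x_1.(\out{\Gamma_1}\parallel Q_1\parallel\prod_{i\in I}B_i^\omega)$, and let $n\ge\max(1,|\vec x_1|+|Q_1|)$. Then $\sem{L_1}\subseteq\sem{L_2}$ if and only if $L_2\otimes n$ has a standard form
\begin{equation}\label{eq:match}
\nu\vec x_1,\vec x_2.(\out{\Gamma_2}\parallel Q_1\parallel Q_2\parallel R_2)
\end{equation}
such that
\[
\textup{(A)}\quad\Gamma_1\le\Gamma_2
\qquad\text{and}\qquad
\textup{(B)}\quad\sem{\out{\Gamma_1}\parallel\textstyle\prod_{i\in I}B_i}\subseteq\sem{\out{\Gamma_2}\parallel R_2}.
\]
\end{theorem}

In (B) the names $\vec x_1,\vec x_2$ are free. We call a standard form of shape~\eqref{eq:match} a \emph{matching}. Neither condition depends on how $\vec x_2$ is named or on unused restrictions in $\vec x_2$. Apart from these, a matching is determined by saying, for each name in $\vec x_1$, which restriction in the fixed part of $L_2\otimes n$ it stands for, if any. So there are finitely many matchings, and they can be listed.

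\begin{proof}
Put $P_m=\gr{\prod_{i\in I}B_i}m$, so that
$\gr{L_1}m\equiv\nu\vec x_1.(\out{\Gamma_1}\parallel Q_1\parallel(P_m)^m)$.
By~\eqref{eq:age}, condition (B) says that
\begin{equation}\tag{B$_m$}
\out{\Gamma_1}\parallel P_m\ \emb\ \out{\Gamma_2}\parallel\unf{R_2}
\end{equation}
holds for all $m\ge1$. Since the $P_m$ increase, it is enough that it holds for infinitely many $m$.

\smallskip\noindent\emph{If.}
Compose $m$ copies of (B$_m$) in parallel. Repeated messages merge. The $m$ copies of $\unf{R_2}$ amount to one, since $R_2$ consists of terms $B^\omega$ and $m$ countable families of siblings form one countable family. Hence $\out{\Gamma_1}\parallel(P_m)^m\emb\out{\Gamma_2}\parallel\unf{R_2}$. Add $Q_1$ on the left and $Q_1\parallel Q_2$ on the right, and restrict $\vec x_1,\vec x_2$. By~\eqref{eq:core} this gives $\gr{L_1}m\emb\unf{L_2}$ for every $m\ge1$, and the inclusion follows from~\eqref{eq:age}.

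\smallskip\noindent\emph{Only if.}
Take any $m$ larger than the number of items in the core of $\unf{L_2}$. By~\eqref{eq:age}, $\gr{L_1}m\emb\unf{L_2}$. This embedding identifies the items on the left with distinct items on the right, or with unused restrictions added at the front. By Lemma~\ref{lem:renumber} we may assume that no item of $\vec x_1$ or $Q_1$ lies in a surplus block. By~\eqref{eq:core}, we then have a matching.

Each message of $\Gamma_1$ is derivable from the messages of $\unf{L_2}$, and its names are free or belong to $\vec x_1$. By Lemma~\ref{lem:core} it is derivable from $\Gamma_2$. This is (A).

The $m$ copies of $P_m$ have disjoint sets of items, so one of them has no item in the core. Its items are therefore items of $\unf{R_2}$ or unused restrictions. Its messages, like those of $\Gamma_1$, are derivable from $\Gamma_2$ together with the messages of $\unf{R_2}$. This is (B$_m$).

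So for every large $m$ some matching satisfies (A) and (B$_m$). There are finitely many matchings, so one of them does so for infinitely many $m$. That matching satisfies (A) and (B).
\end{proof}

\begin{theorem}\label{thm:dec}
Inclusion between the denotations of two given limits is decidable.
\end{theorem}
\begin{proof}
List the matchings and test (A), which takes finitely many derivability queries. If $I$ is empty, (A) implies (B). Otherwise test (B) recursively: its left side has fewer occurrences of $\omega$ than~$L_1$.
\end{proof}

\begin{remark}[Conventions on standard forms]
We allow a name of $\vec x_1$ to be unused in~\eqref{eq:match}. This is necessary for XOR, where $\nu x.\out{x\oplus x}\emb\mathbf 0$. If derivable messages contain only names of the hypotheses, then (A) and (B) force each name of $\vec x_1$ used in $L_1$ to be used in~\eqref{eq:match}, so the allowance changes nothing. The standard forms of~\cite{DS20} also simplify the terms under an $\omega$ and replace $\out M^\omega$ by $\out M$. This preserves denotations, and it does not affect $\Gamma_2$, which already contains $M$ whenever $\out M^\omega$ is a component of $R_2$.
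\end{remark}

\subsection{Computing Successors}\label{sec:post}

A finite set of definitions equips each call with finitely many actions. These are outputs $\bar c\out N.P$ and inputs $c(\vec z:N).P$, whose variables $\vec z$ occur in the pattern $N$. All free names of an action come from the arguments of the call. A \emph{step} of a process $\nu\vec x.(\out\Gamma\parallel Q)$ makes one of the following replacements in $Q$, where $\theta$ substitutes messages for $\vec z$.
\begin{itemize}
\item Two calls offering $\bar c\out{N\theta}.P_1$ and $c(\vec z:N).P_2$ become $P_1\parallel P_2\theta$.
\item A call offering $\bar c\out N.P$ becomes $\out N\parallel P$, provided $\Gamma\vdash c$.
\item A call offering $c(\vec z:N).P$ becomes $\nu\vec y.(\out{\vec y}\parallel P\theta)$, provided $\Gamma\vdash c$ and $\Gamma,\vec y\vdash N\theta$. Here $\vec y$ are fresh names of the intruder that occur in $\theta$.
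\end{itemize}
If $P_1\emb P_2$, then $P_2$ has the calls and the knowledge of $P_1$. So it can perform each step of $P_1$, and the results again embed.

From now on, free names belong to a fixed finite set $X$. The \emph{size} of a message is the height of its syntax tree, with names of size $1$. We fix $s\ge1$ and admit only steps in which the messages of the replacement and those assigned by $\theta$ have size at most $s$. (The correctness proof in~\cite{DS20} also reads the bound as applying to $\theta$.) Let $\post(Y)$ be the set of successors of members of $Y$ under these steps, and let $\reach(P)$ be the set of processes reachable from $P$.

If patterns have at most $\beta$ variables and constructors have arity at most $\gamma\ge1$, then $\theta$ mentions at most $\beta\gamma^{s-1}$ names. Put $b=\max(2,\beta\gamma^{s-1}+1)$. Let $\posthat(L)$ consist of the limits obtained from a standard form of $L\otimes b$ by performing one step in its fixed part and keeping the iterated part. Up to $\equiv$, this set is finite and computable.

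\begin{theorem}\label{thm:post}
$\dw\post(\sem L)=\bigcup_{L'\in\posthat(L)}\sem{L'}$.
\end{theorem}
\begin{proof}
The step that produces $L'$ also leads from $\gr{L\otimes b}m\in\sem L$ to $\gr{L'}m$. This gives $\supseteq$.

Conversely, let $P\emb\unf L$ step to $P'$. Perform the same step in $\unf L$, keeping $\vec y$ fresh; then $P'$ embeds in the result. Choose the calls that are replaced and, for an input from the intruder, the names of $\theta$ that are bound in $\unf L$. These are at most $b$ items, so Lemma~\ref{lem:renumber} with $n=b$ brings them into the core. A call in the core mentions no name bound inside a surplus block. Hence neither do $c$, $N\theta$ and the replacement. Apply Lemma~\ref{lem:core} to $L$ for the condition on $c$, and to $L\parallel\out{\vec y}$ for the condition on $N\theta$. It shows that the messages of the core suffice for the step. By~\eqref{eq:core} the step is thus a step of the fixed part of $L\otimes b$, and its result is $\unf{L'}$ for some $L'\in\posthat(L)$. So $P'\in\sem{L'}$.
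\end{proof}

\subsection{Inductive Invariants}\label{sec:inv}

If $\sem L$ is included in a finite union of denotations, then one of them contains infinitely many groundings of $L$, and hence all of $\sem L$. So Theorem~\ref{thm:dec} decides inclusion between finite unions. Together with Theorem~\ref{thm:post}, it decides whether a finite union $\mathcal I$ is \emph{inductive}, meaning that $\post(\mathcal I)\subseteq\mathcal I$.

For completeness we recall how~\cite{DS20}, following~\cite{BFM18}, turn this test into a verification algorithm. Let $\mathbb P_k^X$ be the set of processes with free names in $X$, messages of size at most $s$, and at most $k$ nested restrictions. Let $\mathbb D_{s,k}$ be the set of processes with free names in $X$ and messages of size at most $s$ that are equivalent under $\emb$ to a member of $\mathbb P_k^X$. The next fact is proved in the Appendix.

\begin{proposition}\label{prop:repr}
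For every $Y\subseteq\mathbb D_{s,k}$, the set $\dw Y$ is a finite union of denotations of limits.
\end{proposition}

\begin{corollary}
Given the definitions, the bound $s$, a process $P$ and a finite union $\mathcal D$ of denotations, it is decidable whether $\reach(P)\subseteq\mathcal D$, provided that $\reach(P)\cap\mathcal D\subseteq\mathbb D_{s,k}$ for some $k$.
\end{corollary}
\begin{proof}
Search in parallel for a reachable process outside $\mathcal D$ and for an inductive finite union $\mathcal I$ with $P\in\mathcal I\subseteq\mathcal D$. Either discovery settles the question. If the first search never succeeds, then $\reach(P)\subseteq\mathbb D_{s,k}$. By Proposition~\ref{prop:repr}, $\dw\reach(P)$ is then a finite union of denotations. It is inductive, so the second search succeeds.
\end{proof}

The proviso holds for every $\mathcal D$ if the protocol is $(s,k)$-bounded, that is, if $\reach(P)\subseteq\mathbb D_{s,k}$. It also holds for every protocol within the size bound if $\mathcal D=\dw Y$ for a set $Y\subseteq\mathbb D_{s,k}$ that is downward-closed among the processes with free names in $X$ and messages of size at most $s$.

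\section{Conclusions and Future Work}

The bounds for inclusion and for successors have the same explanation. Symmetry places the relevant names and calls in the core, and absorption places the relevant derivations there. Absorption enters the argument at a single point, the exchange of twins in Lemma~\ref{lem:core}. We have not tried to find the smallest possible thresholds, nor addressed the complexity of inclusion, which~\cite{DS20} leave open.

\appendix
\section{Proof of Proposition~\ref{prop:repr}}

This is the argument of~\cite{DS20}, applied directly to processes instead of their forest encodings. It is independent of the main theorem.

An \emph{ideal} is a nonempty, directed, downward-closed set. We use the following result of Finkel and Goubault-Larrecq~\cite{FG09}. Let $C$ be a well-quasi-order (wqo). Order the finite multisets over $C$ by letting $\mu\le\mu'$ if some injection maps each element of $\mu$ to an element of $\mu'$ that is at least as large. This is a wqo, and each of its downward-closed sets is a finite union of \emph{products}. A product is specified by ideals $I_1,\dots,I_p,J_1,\dots,J_q$ of $C$. It consists of the multisets formed by taking any number of elements from each $I_i$ and at most one element from each $J_j$.

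Replacing members of $Y$ by equivalent processes, we may assume $Y\subseteq\mathbb P_k^X$. We show by induction on $k$, for all finite $X$, that $\mathbb P_k^X$ is a wqo and that $\dw Y$ is a finite union of denotations for every $Y\subseteq\mathbb P_k^X$.

Pick $x\notin X$. Up to $\equiv$, a member of $\mathbb P_k^X$ is a parallel composition of components of two kinds. The first kind are the finitely many messages and calls over $X$ within the size bound, which we order by equality. The second kind, present only if $k>0$, are the terms $\nu x.P$ with $P\in\mathbb P_{k-1}^{X\cup\{x\}}$, which we order by $\emb$ on $P$. By induction, the components form a wqo $C$.

For each ideal $I$ of $C$ there is a limit $B_I$ with $\dw I=\sem{B_I}$. If $I$ consists of a single message or call, take that term. Otherwise $I=\{\nu x.P\mid P\in I'\}$ with $I'$ directed. By induction $\dw I'$ is a finite union of denotations. Being directed, it equals one of them, say $\sem L$, and we take $B_I=\nu x.L$.

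Parallel composition is a monotone map $\pi$ from the finite multisets over $C$ onto $\mathbb P_k^X$, up to $\equiv$. So $\mathbb P_k^X$ is a wqo. The set $\pi^{-1}(\dw Y)$ is downward-closed, hence a finite union of products, and its image has downward closure $\dw Y$. Finally, since $\parallel$ is monotone, the image of a product has downward closure
\[
\sem{B_{I_1}^\omega\parallel\dots\parallel B_{I_p}^\omega\parallel B_{J_1}\parallel\dots\parallel B_{J_q}} .
\]
This completes the induction. \qed

\end{document}
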